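\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\rd}[1]{\left\lfloor #1\right\rfloor}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Leading coefficients and higher order embeddings\\ of cyclic coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the criteria of Bauer, Di Rocco and Szemberg for the $k$-jet
ampleness and the $k$-very ampleness of a pull-back to a cyclic covering
from one elementary lemma. For $k$-very ampleness the argument needs
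weaker numerical hypotheses, and these are optimal.
\end{abstract}

\section*{Introduction}

The order of a projective embedding measures which finite subschemes
impose independent conditions on hyperplanes. Testing all subschemes of
length $k+1$ leads to $k$-very ampleness \cite{BFS}, and testing unions of
fat points of total multiplicity $k+1$ leads to $k$-jet ampleness
\cite{BS}.

Let $\pi:Y\to X$ be a cyclic covering of degree $d$ defined by a line
bundle $M$. Bauer, Di Rocco and Szemberg \cite[Theorems 2.1 and 3.1]{BDS}
gave criteria for a pull-back $\pi^*L$ to have either property, in terms
of the bundles $L-qM$ for $0\le q\le\min(k,d-1)$. Their jet criterion is
quoted, for instance, in the recent paper \cite{Lu}. The only proofs we
know of are the original ones, and they follow two different routes. For
jets there are three cases, which involve Vandermonde systems in the
unramified fibres and coordinates along the ramification divisor. For
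$k$-very ampleness there is a recursion over the fibres, controlled by two
numerical lemmas. (Our references to \cite{BDS} are to the arXiv version.)

In this paper we obtain both criteria from one construction. We filter the
ring of a finite subscheme $Z\subset Y$ by the degree in the tautological
section. The graded pieces define a decreasing chain of subschemes
$Z_q\subset X$, and interpolation on $Z$ by $\pi^*L$ reduces to
interpolation on each $Z_q$ by $L-qM$. Each criterion then takes a few
lines. All fibres are handled at once, ramified or not, and neither the
covering group nor smoothness is used. The two theorems of \cite{BDS} are
Theorem~\ref{jet} and Corollary~\ref{sigma} below. The second is a
consequence of the stronger Theorem~\ref{very}.

The ideals of the $Z_q$ are ideals of leading coefficients, as in the usual
proof of Hilbert's basis theorem. In projective geometry they are known as
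Green's partial elimination ideals, see \cite[\S 6]{Gr} and
\cite[\S 3]{CS}. Sorting a finite set by the sizes of the fibres of a
projection is likewise familiar from lexicographic Gr\"obner bases
\cite{CM}. Closest to our argument is a step in the proof of
\cite[Theorem 3.1]{BDS}, where a chain of ideals and the length estimate
of Theorem~\ref{very} appear at ramification points. They come there from a
splitting of the ideal of $Z$ into eigenspaces, which exists only if that
ideal is invariant under the covering group. Our observation is that a
filtration does the same work for every $Z$.

Section 1 contains the definitions and the lemma. Sections 2 and 3 treat
$k$-jet ampleness and $k$-very ampleness; these three sections are
self-contained. In Section 4 we show that none of the bounds in
Theorem~\ref{very} can be lowered.

The ground field is $\C$, varieties have positive dimension, and tensor
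products of line bundles are written additively.

\section{Higher order embeddings and finite subschemes}

Let $L$ be a line bundle on a smooth projective variety $X$. We say that
$L$ \emph{separates} a finite subscheme $Z\subset X$, possibly empty, if
the restriction map
$$
   H^0(X,L)\longrightarrow H^0(X,L\otimes\cO_Z)
$$
is onto. In that case $L$ separates all subschemes of $Z$ as well.

The bundle $L$ is \emph{$k$-jet ample} if it separates every subscheme
defined by a product $\m_{x_0}\cdots\m_{x_k}$ of $k+1$ maximal ideals,
repetitions being allowed. It is \emph{$k$-very ample} if it separates
every subscheme of length $k+1$. A shorter subscheme can be enlarged by
adding points, so a $k$-very ample bundle separates every subscheme of
length at most $k+1$.

Let $M$ be a line bundle on $X$, and let $s_B\in H^0(X,dM)$ have smooth
zero divisor $B$. We allow $B=\emptyset$, so that unbranched coverings are
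included throughout. The associated \emph{cyclic covering} $\pi:Y\to X$ of
degree $d$ is given by the equation $t^d=s_B$ in the total space of $M$,
where $t$ is the tautological section. Thus $t$ restricts to a section of
$\pi^*M$, and each $s\in H^0(X,L-qM)$ gives a section $t^q\pi^*s$ of
$\pi^*L$.

Now let $Z\subset Y$ be a finite subscheme. Choose an affine open set
$U=\Spec R\subset X$ containing $\pi(Z)$, together with trivializations of
$L$ and $M$ on $U$. (Take any affine open set containing $\pi(Z)$, choose
on it sections of $L$ and $M$ vanishing at no point of $\pi(Z)$, and remove
their zeros.) Sections then become functions, and
$$
   \pi^{-1}(U)=\Spec R[t]/(t^d-s_B).
$$
Hence $A=H^0(\cO_Z)$ is generated as an $R$-module by $1,t,\dots,t^{d-1}$.
Put $A_{-1}=0$ and, for $q\ge0$,
$$
   A_q=R\cdot1+R\cdot t+\dots+R\cdot t^q\subset A,
   \qquad
   I_q=\{\,r\in R\mid rt^q\in A_{q-1}\,\}.
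$$
By definition, multiplication by $t^q$ induces an isomorphism
\begin{equation}\label{graded}
   R/I_q\;\cong\;A_q/A_{q-1}.
\end{equation}
In particular the ideal $I_q$ defines a finite subscheme
$Z_q\subset U\subset X$. It is empty for $q\ge d$, because $A_{d-1}=A$.
(If $Z$ is reduced, $Z_q$ is the set of points of $X$ over which $Z$ has
more than $q$ points.)

\begin{lemma}\label{key}
{\rm(a)} One has $Z_0\supset Z_1\supset\cdots$ and
$\sum_q\length Z_q=\length Z$.

{\rm(b)} If $L-qM$ separates $Z_q$ for $q=0,\dots,d-1$, then $\pi^*L$
separates $Z$.
\end{lemma}

\begin{proof}
(a) Since $tA_{q-1}\subset A_q$, we have $I_q\subset I_{q+1}$. The lengths
add up by \eqref{graded}.

(b) Let the vector space $V\subset A$ be the image of $H^0(Y,\pi^*L)$. We
show by induction that $A_q\subset V$ for $-1\le q\le d-1$, the case $q=-1$
being trivial. Suppose that $A_{q-1}\subset V$, and let $r\in R$. By
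hypothesis there is $s\in H^0(X,L-qM)$ with $r-s|_U\in I_q$. Then $rt^q$
differs from $(t^q\pi^*s)|_Z\in V$ by an element of $A_{q-1}$, so
$rt^q\in V$. Thus $A_q\subset V$, and finally $V=A_{d-1}=A$.
\end{proof}

\section{Pull-backs and $k$-jet ampleness}

\begin{theorem}[{\cite[Theorems 2.1 and 2.2]{BDS}}]\label{jet}
Let $\pi:Y\to X$ be a cyclic covering of degree $d$ defined by $M$,
branched or not, let $L$ be a line bundle on $X$, and let $k\ge0$. Suppose
that $L-qM$ is $(k-q)$-jet ample whenever $0\le q\le\min(k,d-1)$. Then
$\pi^*L$ is $k$-jet ample.
\end{theorem}

\begin{proof}
Let $Z\subset Y$ be defined by $\m_{y_0}\cdots\m_{y_k}$. In the notation of
Section 1, put $x_i=\pi(y_i)$ and $a_i=t(y_i)\in\C$. Let $0\le q\le k+1$
and $r\in\m_{x_q}\cdots\m_{x_k}\subset R$, an empty product of ideals being
$R$. Since $\m_{y_i}$ contains both $t-a_i$ and $\pi^*\m_{x_i}$, we have
$$
   (t-a_0)\cdots(t-a_{q-1})\cdot r=0\quad\text{in }A.
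$$
Expanding the product gives $rt^q\in A_{q-1}$. Therefore
$$
   \m_{x_q}\cdots\m_{x_k}\subset I_q .
$$
For $q=k+1$ this says that $Z_{k+1}$ is empty, and so are all later $Z_q$
by Lemma~\ref{key}(a). For $q\le\min(k,d-1)$ the left-hand side is a
product of $k-q+1$ maximal ideals, so $L-qM$ separates $Z_q$. Now apply
Lemma~\ref{key}(b).
\end{proof}

\section{Pull-backs and $k$-very ampleness}

\begin{theorem}\label{very}
Let $\pi:Y\to X$ be a cyclic covering of degree $d$ defined by $M$,
branched or not, let $L$ be a line bundle on $X$, and let $k\ge0$. Suppose
that
$$
   L-qM\ \text{ is }\ \Big(\rd{\frac{k+1}{q+1}}-1\Big)\text{-very ample}
$$
whenever $0\le q\le\min(k,d-1)$. Then $\pi^*L$ is $k$-very ample.
\end{theorem}

\begin{proof}
Let $Z\subset Y$ have length $k+1$. By Lemma~\ref{key}(a),
$$
   (q+1)\length Z_q\;\le\;\length Z_0+\dots+\length Z_q\;\le\;k+1 .
$$
So $Z_q$ is empty for $q>k$, and $L-qM$ separates $Z_q$ for
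$q\le\min(k,d-1)$. Now apply Lemma~\ref{key}(b).
\end{proof}

The criterion of \cite{BDS} is phrased with the following numbers. For
positive integers $n$ and $\ell$, let $\gamma(n,\ell)$ be $1$ if $\ell$
divides $n$ and $0$ if not, and let
$$
   \tau(n,\ell)=n-\rd{\frac n\ell}-\ell+\gamma(n,\ell)+1 .
$$
Put $\sigma(k,d,0)=k$ and, for $1\le q\le\min(k,d-1)$,
$$
   \sigma(k,d,q)=\max\{\,\tau(k+1,\ell)\mid q+1\le\ell\le\min(d,k+1)\,\}-1 .
$$

\begin{corollary}[{\cite[Theorems 3.1 and 3.4]{BDS}}]\label{sigma}
With $\pi$, $L$ and $k$ as above, suppose that $L-qM$ is
$\sigma(k,d,q)$-very ample whenever $0\le q\le\min(k,d-1)$. Then $\pi^*L$
is $k$-very ample.
\end{corollary}

\begin{proof}
It suffices to check that $\sigma(k,d,q)+1\ge\rd{(k+1)/(q+1)}$. For $q=0$
equality holds. For $q\ge1$ take $\ell=q+1\ge2$ in the maximum, and write
$k+1=a\ell+b$ with $0\le b<\ell$. Then $a\ge1$, and
\begin{equation}\label{difference}
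   \tau(k+1,\ell)-a=(a-1)(\ell-2)+\big(b+\gamma(k+1,\ell)-1\big).
\end{equation}
Both summands are non-negative, the second because $\gamma(k+1,\ell)=1$
when $b=0$.
\end{proof}

\begin{remark}
By \eqref{difference} the two criteria agree for double coverings. In
higher degree the hypotheses of Theorem~\ref{very} can be much weaker. For
$k=d=15$ the orders required of $L-qM$ are as follows.
\begin{center}\footnotesize
\begin{tabular}{l|*{15}{r}}
$q$ & 0&1&2&3&4&5&6&7&8&9&10&11&12&13&14\\ \hline
Corollary~\ref{sigma} & 15&9&9&9&8&8&7&7&6&5&4&3&2&1&0\\
Theorem~\ref{very}    & 15&7&4&3&2&1&1&1&0&0&0&0&0&0&0
\end{tabular}
\end{center}
\end{remark}

\begin{remark}
The equation of $Y$ was used only to know that $1,t,\dots,t^{d-1}$ generate
$A$. The same proofs therefore apply over any algebraically closed field,
to any projective variety $X$, and to any covering given in the total space
of $M$ by an equation $t^d+b_1t^{d-1}+\dots+b_d=0$ with
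$b_i\in H^0(X,iM)$.
\end{remark}

\section{Examples and sharpness}

The examples rest on the fact that the hypotheses of Theorem~\ref{very}
are necessary along the branch divisor. A similar observation for jets is
made in \cite[Example 4.3 and Remark 4.4]{BDS}.

\begin{lemma}\label{converse}
If $\pi^*L$ is $k$-very ample and $0\le q\le d-1$, then $L-qM$ separates
every finite subscheme $W\subset B$ of length at most $\rd{(k+1)/(q+1)}$.
\end{lemma}

\begin{proof}
Choose $U=\Spec R$ containing $W$ as in Section 1, and let $J\subset R$ be
the ideal of $W$. Since $s_B\in J$ and $q+1\le d$, the subscheme
$Z\subset\pi^{-1}(U)$ defined by $J$ and $t^{q+1}$ has coordinate ring
$(R/J)[t]/(t^{q+1})$. Its length is at most $k+1$, so $\pi^*L$ separates
it. As $\pi_*\cO_Y=\bigoplus_{j=0}^{d-1}\cO_X(-jM)$, every section of
$\pi^*L$ has the form $\sum_{j=0}^{d-1}t^j\pi^*s_j$ with
$s_j\in H^0(X,L-jM)$. The coefficient of $t^q$ in its restriction to $Z$ is
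$s_q|_W$, which must therefore take every value in $R/J$.
\end{proof}

For some coverings Theorem~\ref{very} thus becomes an equivalence.

\begin{example}
Let $X=\PP^n$, $M=\cO(r)$ and $L=\cO(a)$, and suppose that $B$ contains a
line, as a Fermat hypersurface does for $n\ge3$. For $j\ge0$ the bundle
$\cO(c)$ is $j$-very ample if $c\ge j$, and otherwise it fails to separate
any $j+1$ collinear points. By Theorem~\ref{very} and
Lemma~\ref{converse}, $\pi^*L$ is $k$-very ample if and only if
$$
   a\ge qr+\rd{\frac{k+1}{q+1}}-1
   \qquad\text{for }0\le q\le\min(k,d-1).
$$
For instance, $\pi^*\cO(4)$ is $4$-very ample if $d=3$ and $r=2$.
Corollary~\ref{sigma} does not give this, because $\sigma(4,3,2)=1$ and
$L-2M$ is trivial.
\end{example}

In \cite[Example 4.5]{BDS} sharpness is tested on a double covering. The
last example shows, for all $k$ and all $d\ge2$, that
Theorem~\ref{very} becomes false if any one of its bounds is lowered by
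one. Here $(-1)$-very ampleness is the empty condition.

\begin{example}
Fix $q$ with $0\le q\le\min(k,d-1)$, and put $m=\rd{(k+1)/(q+1)}\ge1$ and
$N=d(k+1)+d^2m$. By Max Noether's theorem, a non-constant rational function
on a smooth plane curve of degree $e\ge2$ has degree at least $e-1$ (see
\cite{Ha}). So we can choose a smooth curve $X$ on which every rational
function of degree at most $N$ is constant. Let $B$ be a reduced divisor of
degree $dm$ on $X$, and let $W\le B$ be effective of degree $m$. Since
$\operatorname{Pic}^0(X)$ is divisible, there is a line bundle $M$ with
$dM\sim B$. Set
$$
   L=K_X+W+qM .
$$

Let $0\le j\le d-1$, and suppose that $L-jM$ does not separate some
effective divisor $D$ of degree at most $k+1$. Then $H^1(X,L-jM-D)\ne0$, so
by Serre duality $D-W+(j-q)M$ is linearly equivalent to an effective
divisor $E$. The divisor
$$
   d(D-W-E)+(j-q)B
$$
is principal, and its positive part has degree at most $N$. Hence it is
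zero. Since $B$ is reduced and non-empty, $d$ divides $j-q$. It follows
that $j=q$ and $D=W+E$.

Thus $L-jM$ is $k$-very ample for all $j\ne q$ in this range, and $L-qM$ is
$(m-2)$-very ample. But $L-qM=K_X+W$ does not separate $W$, because
Riemann--Roch gives $h^0(K_X+W)-h^0(K_X)=m-1$. By Lemma~\ref{converse},
$\pi^*L$ is not $k$-very ample.
\end{example}

\end{document}
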